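\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\scrH}{\mathscr H}
\newcommand{\calE}{\mathcal E}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bfe}{\boldsymbol e}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bep}{\boldsymbol\varepsilon}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\fhat}{\widehat f}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

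\title{Sub-Gaussian and Outlier-Robust Estimation of Smooth Functionals\\ Under a Second Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\btheta$ be the common mean of $n$ independent random elements of a Hilbert space, with noise level $\sigma$ and effective rank $r$, and suppose that $n_0$ of them are replaced by an adversary. Assuming only finite second moments, we estimate $f(\btheta)$ for a functional $f$ of H\"older smoothness $s$ with error of order
\[
\sigma\sqrt{(t+n_0)/n}+\big\{\sigma^2(r+t+n_0)/n\big\}^{s/2}
\]
with probability $1-e^{-t}$. The estimator is the value of a game in which two players veto blocks of data, and the payoff is the high-order degenerate statistical expansion of Zhou, Li and Zhang computed from the surviving blocks. Our bound holds in every separable Banach space, with constants that do not depend on the order of the expansion. In Hilbert space we prove a matching minimax lower bound in all parameters, including the smoothness and the size of each derivative. Variants of the estimator are asymptotically normal or approach the Gaussian deviation constant $\sqrt2$. For functionals of Gevrey order $\alpha\ge1$ we obtain root-$n$ estimation up to $r\asymp n/(\log n)^{2\alpha-2}$. This range is sharp, and is larger than the known one by a factor $(\log n)^2$.
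\end{abstract}

\section{Introduction}

Suppose that
\begin{equation}\label{model}
\bx_j=\btheta+\bep_j,\qquad j=1,\dots,n,
\end{equation}
where $\btheta$ is an unknown point of a separable Hilbert or Banach space $\scrH$ and the $\bep_j$ are independent and centered. We want to estimate $f(\btheta)$ for a known smooth functional $f$. The noise may have no moment beyond the second, and up to $n_0$ observations may have been replaced by arbitrary points.

In a Hilbert space, let $\bSigma$ be the average covariance operator of the noise, $\sigma^2=\|\bSigma\|$ and $r=\mathrm{trace}(\bSigma)/\sigma^2$. For Gaussian noise and $f$ of smoothness $s\geq 1$, bias correction and Gaussian concentration lead to an error of order
\begin{equation}\label{benchmark}
\sigma\sqrt{t/n}+\{\sigma^2(r+t)/n\}^{s/2}
\end{equation}
with probability $1-e^{-t}$, when $\sigma^2(r+t)\le n$; see \cite{KZ}. For the estimation of $\btheta$ itself, the Gaussian deviation bound is attainable under a second moment condition alone \cite{LM1}. We show that the same is true of \eqref{benchmark}, and that outliers only replace $t$ by $t+n_0$.

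\subsection{Related works}
The study of general smooth functionals in Gaussian noise goes back to \cite{INK,Nem}. Koltchinskii and Zhilova \cite{KZ} treated Gaussian shift models in Banach spaces and proved that the root mean squared error $n^{-1/2}+(r/n)^{s/2}$ is minimax in the isotropic case.

Zhou, Li and Zhang \cite{ZLZ} introduced the high-order degenerate statistical expansion (HODSE), which is our starting point. Let $V_1$ be the average variance of $\ip{f'(\btheta)}{\bep_j}$, and let $C_0$ bound the higher derivatives and the H\"older constant of $f$ at $\btheta$. For $s>2$ and $1\le p\le2$, their Theorem 3.2 bounds the $L_p$ risk of HODSE by
\begin{equation}\label{ZLZ}
\sqrt{\frac{V_1}n}+C_sC_0\bigg\{\frac{\sigma^2\sqrt r}{n}+\Big(\frac{\sigma^2r}n\Big)^{s/2}+\bigg(\sum_{j=1}^n\frac{\E\|\bep_j\|^{ps}}{n^{ps}}\bigg)^{1/p}\bigg\}.
\end{equation}
They also proved asymptotic normality under second moments, when $s$ is bounded or the derivatives are controlled in the Hilbert--Schmidt norm.

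Koltchinskii and Li \cite{KL} combined Taylor expansion with sample splitting in Banach spaces. Their $L_p$ bounds require base estimators of $\btheta$ whose error has a small $L_p$ norm in each fixed direction. The closest recent work is that of Chang and Kuchibhotla \cite{CK}, who center HODSE at an independent pilot estimator. They obtain $L_2$ and Berry--Esseen bounds in terms of $\E\|\bep_1\|^2$ and the error of the pilot, so that a robust pilot removes the last term of \eqref{ZLZ} for $p=2$. For Gevrey functionals of order $\alpha$ their condition for asymptotic normality is $r=o(n/(\log n)^{2\alpha})$.

These results do not give \eqref{benchmark} under a second moment condition, and they do not cover outliers. Taking the median of $t$ independent copies of an estimator gives confidence $1-e^{-t}$, but it replaces $n$ by $n/t$ in the bound, and hence produces $rt$ where \eqref{benchmark} has $r+t$. For $r=t=\sqrt n$ the resulting bound is of order one, whereas \eqref{benchmark} is of order $n^{-1/4}$.

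Sub-Gaussian estimators of means are constructed in \cite{Cat,DLLO,LV,LM1,LM2}, and median-of-means versions of $U$-statistics in \cite{JL}. We borrow from this literature the use of block means, the symmetrization argument of \cite{LM1,LM2}, and the idea that most blocks form a stable set \cite{DKP}. Our bound for sums over distinct indices is a variant of the averaging argument of Ortega-Cerd\`a, Ouna\"ies and Seip \cite{OOS}.

\subsection{Our contribution}
Section 2 defines the estimator. Its only parameters are the order $m$ of the expansion and an integer $b$, which bounds both $t$ and $n_0$. Section 3 contains the main result, Theorem \ref{th-main}, a deviation bound with a universal constant. It implies \eqref{benchmark}, and it removes the last term of \eqref{ZLZ} for every $p<\infty$, at the cost of a constant factor in the other terms. Theorem \ref{th-minimax} shows that in Hilbert space the bound is optimal in all parameters at once. We also show that no base estimator has the directional accuracy that the approach of \cite{KL} would need, which settles a question left open in \cite{CK}. Section 4 recovers the exact first-order constants. Section 5 finds the range of $r$ in which analytic and Gevrey functionals can be estimated at the root-$n$ rate. Proofs are in Section 6.

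There are two limitations. Our lower bounds are for Hilbert spaces, and we do not claim optimality for every norm. Also, computing the estimator takes time exponential in $b$. Without outliers this is polynomial in the inverse failure probability, but we do not know whether a running time polynomial in $b$ is possible.

\subsection{Preliminaries and Notations}
Unless otherwise stated, $\scrH$ is a separable real Banach space, $\ip{\bg}{\bx}$ is the duality with $\scrH^*$, and the $\bep_j$ are independent, Bochner integrable and centered. They need not be identically distributed. With $\bar\bep=n^{-1}\sum_j\bep_j$, put
\[
\sigma^2(\bg)=\frac1n\sum_{j=1}^n\E\ip{\bg}{\bep_j}^2,\qquad
\sigma=\sup_{\|\bg\|\le1}\sigma(\bg),\qquad \kappa=\E\|\bar\bep\|.
\]
We assume $\sigma<\infty$. In a Hilbert space $\kappa\le\sigma\sqrt{r/n}$. The adversary may know the clean sample, the estimator and its auxiliary randomness.

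The functional $f$ is $m\ge0$ times continuously Fr\'echet differentiable on an open set $\mathcal U\ni\btheta$. The norm of a $k$-linear form $T$ is $\|T\|=\sup\{|T[\bh_1,\dots,\bh_k]|:\|\bh_i\|\le1\}$. We write
\[
a_k=\frac{\|f^{(k)}(\btheta)\|}{k!},\qquad V_1=\sigma^2(f'(\btheta)),\qquad
\omega_k(u)=\sup_{\|\bh\|\le u}\|f^{(k)}(\btheta+\bh)-f^{(k)}(\btheta)\|,
\]
with $\omega_k(u)=\infty$ if the ball is not contained in $\mathcal U$. When $m=0$ we read $f'(\btheta)$ and $V_1$ as zero. For vectors $\bv_1,\dots,\bv_J$ let
\[
\Lambda(\bv_1,\dots,\bv_J)=\sup_{\|\bg\|\le1}\sum_{i=1}^J|\ip{\bg}{\bv_i}|=\max_{\pm}\Big\|\sum_{i=1}^J\pm\bv_i\Big\|.
\]
Finally, $[K]=\{1,\dots,K\}$, $(M)_k=M(M-1)\cdots(M-k+1)$, and $\sum^*$ denotes a sum over pairwise distinct indices. The letters $C,c$ denote positive universal constants, which we have not optimized. Subscripts indicate dependence on parameters.

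\section{High-order expansion with vetoes}

For points $\by_1,\dots,\by_M$ with $M\ge m\vee1$ and mean $\bar\by$, the HODSE of \cite{ZLZ} is
\begin{equation}\label{hodse}
H_f(\by_1,\dots,\by_M)=f(\bar\by)+\sum_{k=1}^m\frac1{k!\,(M)_k}\sideset{}{^*}\sum_{i_1,\dots,i_k}f^{(k)}(\bar\by)[\by_{i_1}-\bar\by,\dots,\by_{i_k}-\bar\by].
\end{equation}
We set it to zero if $\bar\by\notin\mathcal U$. We shall apply it to group means of the data. The following deterministic statement writes its error as a sum in which each noise vector is tested against a direction determined by the earlier ones.

\begin{proposition}\label{prop-exp}
Let $\bxi_i=\by_i-\btheta$, $N=\Lambda(\bxi_1,\dots,\bxi_M)/M$, and
\begin{equation}\label{gi}
\bg_i=f'(\btheta)+\sum_{k=2}^m\frac{M}{(k-1)!\,(M)_k}\sideset{}{^*}\sum_{i_1,\dots,i_{k-1}<i}f^{(k)}(\btheta)[\bxi_{i_1},\dots,\bxi_{i_{k-1}},\,\cdot\,].
\end{equation}
If $\omega_m(N)<\infty$, then
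\begin{equation}\label{expansion}
H_f(\by_1,\dots,\by_M)=f(\btheta)+\frac1M\sum_{i=1}^M\ip{\bg_i}{\bxi_i}+\Rem,
\end{equation}
where
\begin{equation}\label{exp-bounds}
|\Rem|\le\frac{\omega_m(N)(23N)^m}{m!},\qquad \|\bg_i-f'(\btheta)\|\le\sum_{k=2}^ma_k(60N)^{k-1}.
\end{equation}
\end{proposition}

The identity is a rearrangement of Proposition 2.1 of \cite{ZLZ}. What is new is \eqref{exp-bounds}, which uses only spectral norms and has constants independent of $m$.

\subsection{The veto game}
To control \eqref{expansion} under heavy tails, we would like to discard a group whenever $\ip{\bg_i}{\bxi_i}$ is large. This cannot be done directly, because $\bg_i$ and $\bxi_i$ are unobservable and $\bg_i$ depends on which groups were discarded earlier. We let two opposing players do the discarding. Either of them could follow the unobservable rule, and this will determine the value of the game up to a small error.

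Fix an integer $b\ge1$ with $n\ge14(b+m)$, and put
\begin{equation}\label{sizes}
\ell=\lceil m/b\rceil\vee1,\qquad M=b\ell,\qquad w=\lfloor n/(14M)\rfloor.
\end{equation}
Then $m\le M\le b+m$ and $n/28\le Mw\le n/14$. Order the observations by an independent uniform permutation; this step can be omitted for i.i.d.\ noise. Cut the first $7Mw$ of them into consecutive \emph{cells} of $w$ observations, and group the cells into $7b$ consecutive \emph{blocks} of $\ell$ cells. For $S\subset[7b]$ with $|S|=b$, let $H(S)$ be \eqref{hodse} computed from the $M$ cell means in the blocks of $S$.

The blocks are presented in order to two players, Min and Max, each of whom holds $3b$ vetoes. Min may veto the current block. If Min does not, Max may. A block that is not vetoed is accepted. The game ends when $b$ blocks have been accepted, which takes at most $7b$ rounds, and Min then pays $H(S)$ to Max, where $S$ is the accepted set. Our estimator $\fhat$ is the value of this game. Explicitly, $\fhat=v(\emptyset,0,0)$, where $v(S,i,j)=H(S)$ if $|S|=b$, and otherwise, with $q=|S|+i+j+1$,
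\begin{equation}\label{estimator}
v(S,i,j)=\min\Big\{v(S,i+1,j),\ \max\big\{v(S,i,j+1),\ v(S\cup\{q\},i,j)\big\}\Big\}.
\end{equation}
Entries whose second or third argument exceeds $3b$ are omitted. The recursion uses at most $\binom{7b}b$ evaluations of \eqref{hodse}.

For a set $S$ write $S_q=S\cap[q-1]$. If a play ends in $S$, then $S_q$ is the set accepted before round $q$.

\begin{lemma}\label{lm-game}
Let some pairs $(S',q)$ with $S'\subset[q-1]$ be flagged. Suppose that for every $S\subset[7b]$ of size $b$, at most $3b$ of the pairs $(S_q,q)$, $q\le\max S$, are flagged. Call $S$ clean if no pair $(S_q,q)$ with $q\in S$ is flagged. Then clean sets exist, and
\[
\min_{S\ \mathrm{clean}}H(S)\le\fhat\le\max_{S\ \mathrm{clean}}H(S).
\]
\end{lemma}

The flags are used only in the analysis, so they may depend on $\btheta$, on the noise distribution and on the positions of the outliers.

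\section{Risk bounds}

Define
\begin{equation}\label{rho}
\rho=\kappa+\sigma\sqrt{\frac{b+m}n},\qquad
\calE(u)=\sigma\sqrt{\frac bn}\sum_{k=2}^ma_ku^{k-1}+\frac{\omega_m(u)u^m}{m!}.
\end{equation}

\begin{theorem}\label{th-main}
There is a universal constant $C$ with the following property. Let $b\ge1$, $m\ge0$ and $n\ge14(b+m)$, and let at most $b$ observations in \eqref{model} be replaced by an adversary. Then for every $\tau\ge1$, with probability at least $1-(e\tau)^{-b}$, the estimator \eqref{estimator} satisfies
\begin{equation}\label{main}
|\fhat-f(\btheta)|\le C\tau\sqrt{V_1b/n}+\calE(C\tau^3\rho).
\end{equation}
\end{theorem}

The main case is $\tau=1$ and $b=\lceil t\rceil+n_0$. Some dependence of the estimator on the confidence level is unavoidable, even for linear $f$ \cite{DLLO}. The theorem needs smoothness only in a ball of radius $C\tau^3\rho$ around $\btheta$. In a Banach space it does not require $\E\|\bep_j\|^2<\infty$.

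\begin{corollary}\label{cor-holder}
In Theorem \ref{th-main}, let $\scrH$ be a Hilbert space, $s>0$ and $m=\lceil s\rceil-1$. Suppose that $\|f^{(k)}(\btheta)\|\le C_0$ for $2\le k\le m$ and $\omega_m(u)\le C_0u^{s-m}$ for all $u>0$. Put
\[
B=C\sqrt{\frac{V_1b}n}+C_sC_0\bigg\{\frac{\sigma^2\sqrt{b(r+b)}}n+\Big(\frac{\sigma^2(r+b)}n\Big)^{s/2}\bigg\}.
\]
Then $\P\{|\fhat-f(\btheta)|>B\}\le e^{-b}$. Moreover, $\|\fhat-f(\btheta)\|_{L_p}\le2B$ for every $p\ge1$ with $6ps\le b$.
\end{corollary}

With $b=\lceil6ps\rceil$ this is \eqref{ZLZ} without its last term, up to constants depending on $p$ and $s$, under the same smoothness conditions. It holds for all $p\geq 1$, although the noise may have only two moments.

\subsection{Minimax optimality}
Let $\scrH=\ell_2$, $s>0$, $m=\lceil s\rceil-1$, $r\ge1$, $t\ge2$, and
\[
\delta=\sigma\sqrt{(t+n_0)/n},\qquad \rho_0=\sigma\sqrt{(r+t+n_0)/n}.
\]
Given $A_1,\dots,A_m,A_*\ge0$, let $\mathcal F$ be the class of functionals on $\ell_2$ with
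\[
\|f^{(k)}(0)\|\le k!A_k\quad(1\le k\le m),\qquad \|f^{(m)}(\bx)-f^{(m)}(\by)\|\le m!A_*\|\bx-\by\|^{s-m}.
\]
Consider all i.i.d.\ models with $\|\btheta\|\le\rho_0$, $\|\bSigma\|\le\sigma^2$ and $\mathrm{trace}(\bSigma)\le\sigma^2r$, and all adversaries replacing at most $n_0$ observations. Let $\mathcal R(f)$ be the infimum of those $u$ for which some estimator has error greater than $u$ with probability at most $e^{-t}$ in all of these cases. Restricting $\btheta$ to a ball makes the problem local, so that each derivative has its own effect on the risk. Our estimator does not use this restriction.

\begin{theorem}\label{th-minimax}
Let $\Psi(u)=\delta\sum_{k=1}^mA_ku^{k-1}+A_*u^s$. If $n\ge28(t+n_0+m\wedge r)$, then with universal constants $c$ and $C$,
\[
c\,\Psi(c\rho_0)\le\sup_{f\in\mathcal F}\mathcal R(f)\le C\,\Psi(C\rho_0).
\]
The upper bound is attained by \eqref{estimator} with $b=\lceil t\rceil+n_0$ and order $m\wedge\lceil r\rceil$.
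\end{theorem}

For fixed $s\geq 1$, $A_1=\dots=A_m=A_*=1$ and $\rho_0\le1$, the minimax error is therefore of order $\delta+\rho_0^s$. For fixed $s$ the term $(r/n)^{s/2}$ of the lower bound is known \cite{Nem,KZ,KL}, and our proof follows the same idea of placing bumps on a packing.

One might hope to derive \eqref{benchmark} from the method of \cite{KL}, using an estimator of $\btheta$ that is sub-Gaussian in each fixed direction. Whether estimators with the corresponding moment bounds exist is left open in \cite[Section 2.1]{CK}. They do not.

\begin{proposition}\label{prop-direction}
Let $K\ge8$ be an integer, $r=K^2$ and $n\ge K$. For every estimator $\widehat\btheta$ there are an i.i.d.\ model in $\R^r$ with $\|\bSigma\|\le1$ and a nonrandom unit vector $\bg$ such that
\[
\P\Big\{|\ip{\bg}{\widehat\btheta-\btheta}|\ge\frac{r^{1/4}}{8\sqrt n}\Big\}\ge\frac1{4(r+1)}.
\]
In particular, $\sqrt n\,\|\ip{\bg}{\widehat\btheta-\btheta}\|_{L_p}\ge c\,r^{1/4-1/p}$, which is unbounded for $p>4$.
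\end{proposition}

\section{Asymptotic normality and the sharp constant}

In this section the noise is i.i.d., there are no outliers, and $m\ge1$. All objects may change with $n$. We assume that $b+m=o(n)$, $V_1>0$, and
\begin{equation}\label{cond}
\calE(A\rho)=o\big(\sqrt{V_1b/n}\big)\quad\text{for every fixed }A>0.
\end{equation}
For a central limit theorem no vetoes are needed.

\begin{theorem}\label{th-clt}
Let $\fhat_0$ be \eqref{hodse} computed from the means of $m$ disjoint groups of $\lfloor n/m\rfloor$ observations. Suppose that \eqref{cond} holds with $b=1$ and that the variables $\ip{f'(\btheta)}{\bep_j}$ satisfy the Lindeberg condition. Then
\[
\sqrt{n/V_1}\,\big(\fhat_0-f(\btheta)\big)\Rightarrow N(0,1).
\]
\end{theorem}

For bounded $s$ and the functionals of Corollary \ref{cor-holder}, the condition of \cite[Theorem 4.1]{ZLZ} implies \eqref{cond}. Theorem \ref{th-clt} also allows $m\to\infty$ without any Hilbert--Schmidt assumption.

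To get the exact constant for large deviations, we estimate the linear part separately. Fix $\eta\in(0,1/2]$ and put $b=\lceil t\rceil+2$. From the first $\lceil\eta n\rceil$ observations form $7b$ blocks as in \eqref{sizes} with $m=0$, and let $\bar\by_S$ be the mean of the blocks in $S$. Choose $G\subset[7b]$ of size $6b$ to minimize the diameter of $\{\bar\by_S:S\subset G,\ |S|=b\}$, and let $\widetilde\btheta$ be a point of this set. Put $\widetilde\bg=f'(\widetilde\btheta)$, or zero if $\widetilde\btheta\notin\mathcal U$. From the remaining observations, estimate $\ip{\widetilde\bg}{\btheta}$ by the univariate estimator of Lee and Valiant \cite{LV} with failure probability $e^{-t}/2$, and estimate $f(\btheta)-\ip{\widetilde\bg}{\btheta}$ by \eqref{estimator}. Let $\fhat_1$ be the sum of the two.

\begin{theorem}\label{th-sharp}
If $t\to\infty$ and \eqref{cond} holds with $b=\lceil t\rceil+2$, then with probability at least $1-e^{-t}$,
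\[
|\fhat_1-f(\btheta)|\le(1+o(1))\sqrt{\frac{2V_1t}{(1-\eta)n}}.
\]
\end{theorem}

Here $\eta$ is arbitrarily small. The constant $2$ cannot be lowered even for linear $f$ and Gaussian noise \cite{Cat,LV}.

\section{Estimation of analytic and Gevrey functionals}

Since the constant in Theorem \ref{th-main} does not depend on $m$, we may let the order grow with $n$. Suppose that for some $\alpha\ge1$ and $R>0$,
\begin{equation}\label{gevrey}
\|f^{(k)}(\bx)\|\le(k!)^\alpha R^{-k}\qquad\text{for all }k\ge1\text{ and }\|\bx-\btheta\|\le R.
\end{equation}
The case $\alpha=1$ is that of analytic functionals.

\begin{theorem}\label{th-gevrey}
Assume \eqref{gevrey}, and let $m=\lceil\log n\rceil$ and $\lambda=m^{\alpha-1}\rho/R$.

\noindent(i) In the setting of Theorem \ref{th-main}, if $\lambda\le c$, then with probability at least $1-e^{-b}$,
\[
|\fhat-f(\btheta)|\le C\big(V_1^{1/2}+\lambda\sigma/R\big)\sqrt{b/n}+2/n.
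\]
(ii) If $\lambda\to0$ while $\sigma/R$ and $1/V_1$ stay bounded, then \eqref{cond} holds.

\noindent(iii) Let $\alpha>1$ and $r\ge32$. There is an $f$ on $\ell_2$, satisfying \eqref{gevrey} at every $\btheta$, for which every estimator has error at least
\[
\exp\Big\{-C_\alpha\big(R^2n/(\sigma^2r)\big)^{1/(2\alpha-2)}\Big\}
\]
with probability at least $0.3$, in some Gaussian model with $\|\bSigma\|\le\sigma^2$ and $\mathrm{trace}(\bSigma)\le\sigma^2r$.
\end{theorem}

Take a Hilbert space with $\sigma$, $R$ and $V_1$ of order one, and let $r_*=n/(\log n)^{2\alpha-2}$. By (i), the error is $O(\sqrt{b/n})$ when $r+b$ is at most a small multiple of $r_*$. By (ii) and Theorem \ref{th-clt}, asymptotic normality with variance $V_1$ holds under the Lindeberg condition when $r=o(r_*)$; the condition in \cite{CK} is $r=o(r_*/(\log n)^2)$. By (iii), for $\alpha>1$ the error can exceed $n^{-1/4}$ once $r$ is a large multiple of $r_*$. For analytic functionals $r_*=n$. This order cannot be exceeded either, since the minimax error for $\|\btheta\|^2$ on the unit ball is at least of order $(\sqrt r/n)\wedge1$ \cite{CCT}.

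\section{Proofs}

We begin with two lemmas on the quantity $\Lambda$.

\begin{lemma}\label{lm-tetra}
For a bounded $k$-linear form $T$ and any $\bv_1,\dots,\bv_J$,
\[
\Big|\sideset{}{^*}\sum_{i_1,\dots,i_k}T[\bv_{i_1},\dots,\bv_{i_k}]\Big|\le\|T\|\{4\Lambda(\bv_1,\dots,\bv_J)\}^k.
\]
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_J$ be independent copies of $z=2e^{\sqrt{-1}\,\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on $[0,2\pi]$. Then $\E z=1$ and $\E z^j=0$ for $j\ge2$. Hence $\E[z_{i_1}\cdots z_{i_k}]$ is one if the indices are distinct and zero otherwise. Extend $T$ by complex multilinearity and put $Z=\sum_iz_i\bv_i$. The sum in question equals $\E\,T[Z,\dots,Z]$. The real and imaginary parts of $Z$ each have norm at most $2\Lambda$, so $|T[Z,\dots,Z]|\le\|T\|(4\Lambda)^k$.
\end{proof}

\begin{lemma}\label{lm-mean}
Let $\bxi_1,\dots,\bxi_J$ be the averages of the $\bep_j$ over disjoint nonrandom sets of $w$ indices. Then
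\[
\E\Lambda(\bxi_1,\dots,\bxi_J)\le(n/w)\big(\sigma\sqrt{J/n}+4\kappa\big).
\]
\end{lemma}

\begin{proof}
For $\|\bg\|\le1$, the Cauchy--Schwarz inequality gives $\sum_i\E|\ip{\bg}{\bxi_i}|\le\sqrt{Jn}\,\sigma/w$. Let $\zeta_i$ be independent random signs. By symmetrization and the contraction principle \cite[Lemma 6.3 and proof of Theorem 4.12]{LT},
\[
\E\sup_{\|\bg\|\le1}\sum_i\big(|\ip{\bg}{\bxi_i}|-\E|\ip{\bg}{\bxi_i}|\big)\le2\E\sup_{\|\bg\|\le1}\sum_i\zeta_i|\ip{\bg}{\bxi_i}|\le2\E\Big\|\sum_i\zeta_i\bxi_i\Big\|.
\]
Given the signs, split the last sum into its terms with $\zeta_i=1$ and those with $\zeta_i=-1$. By Jensen's inequality each part has expected norm at most $n\kappa/w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exp}]
Let $P$ be the Taylor polynomial of $f$ at $\btheta$ of degree $m$, and $\varphi=f-P$. Then $H_f=H_P+H_\varphi$. Let $U_k(\bx)$ be the average of $(\by_{i_1}-\bx)\otimes\dots\otimes(\by_{i_k}-\bx)$ over distinct indices, with $U_0=1$. The derivative of $\bx\mapsto\sum_{k=0}^mP^{(k)}(\bx)[U_k(\bx)]/k!$ in a direction $\bh$ is
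\[
\sum_{k=0}^{m-1}\frac{P^{(k+1)}(\bx)[\bh\otimes U_k(\bx)]}{k!}-\sum_{k=1}^m\frac{P^{(k)}(\bx)[\bh\otimes U_{k-1}(\bx)]}{(k-1)!}=0.
\]
Comparing the values at $\bar\by$ and $\btheta$ gives $H_P=\sum_{k=0}^mf^{(k)}(\btheta)[U_k(\btheta)]/k!$. Grouping the terms by their largest index gives \eqref{expansion} with $\Rem=H_\varphi$.

We use $(M)_k\ge(M/e)^k$. Since $\|\bar\by-\btheta\|\le N$, Taylor's formula gives $\|\varphi^{(k)}(\bar\by)\|\le\omega_m(N)N^{m-k}/(m-k)!$. Also $\Lambda(\by_1-\bar\by,\dots,\by_M-\bar\by)\le2MN$. By Lemma \ref{lm-tetra},
\[
|\Rem|\le\omega_m(N)\sum_{k=0}^m\frac{N^{m-k}(8eN)^k}{(m-k)!\,k!}\le\frac{\omega_m(N)(23N)^m}{m!}.
\]
By the same lemma, the term of order $k\ge2$ in \eqref{gi} has norm at most
\[
\frac{Me^k}{(k-1)!\,M^k}\,k!\,a_k(4MN)^{k-1}=ke^ka_k(4N)^{k-1}\le a_k(8e^2N)^{k-1},
\]
and $8e^2<60$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm-game}]
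Let one player veto block $q$ exactly when the current pair is flagged and that player has a veto left. Consider any resulting play, ending in $S$. If a flagged block had been accepted, the player would have used $3b$ vetoes in earlier flagged rounds. There would then be $3b+1$ flagged pairs $(S_q,q)$ with $q\le\max S$, contrary to the assumption. Thus either player can force $S$ to be clean. Applying this to Min gives the upper bound, and applying it to Max gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
We may assume that the right-hand side of \eqref{main} is finite. Throughout, the noise of a cell is the average of its $\bep_j$, before corruption.

\emph{Step 1: the norm.} For $D\subset[7b]$, let $N(D)$ be $1/M$ times $\Lambda$ of the noises of all cells in the blocks of $D$. This set function is increasing and subadditive. Condition on the permutation, so that the blocks are independent. Lemma \ref{lm-mean} with $J=7M$ gives
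\[
\E N([7b])\le28\big(\sigma\sqrt{7M/n}+4\kappa\big)\le112\rho.
\]
We use Talagrand's inequality for control by several points \cite[Theorem 3.1.1]{Tal}. It states that if $\mathcal A$ is a subset of a product probability space and $Q\ge2$ is an integer, then, outside an event of probability at most $Q^{-b}\P(\mathcal A)^{-Q}$, there are $Q$ points of $\mathcal A$ such that, with fewer than $b$ exceptions, each coordinate of the random point agrees with the same coordinate of one of them.

Take the blocks as coordinates, $Q=\lceil11\tau\rceil$ and $\mathcal A=\{N([7b])\le224Q\rho\}$. By Markov's inequality $\P(\mathcal A)\ge1-1/(2Q)$, so $\P(\mathcal A)^{-Q}\le2$. The nonexceptional blocks split into $Q$ sets, on each of which $N\le224Q\rho$. Hence, except with probability $2Q^{-b}\le\frac12(e\tau)^{-b}$, there is a set $D_1$ with
\begin{equation}\label{step1}
|D_1|<b,\qquad N([7b]\setminus D_1)\le N_*:=224Q^2\rho.
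\end{equation}

\emph{Step 2: the increments.} We no longer condition on the permutation $\pi$. Let $\mathscr G_j$ be generated by $\pi(1),\dots,\pi(j)$ and $\bep_{\pi(1)},\dots,\bep_{\pi(j)}$. For $j\le n/2$, given $\mathscr G_{j-1}$, the index $\pi(j)$ is uniform on at least $n/2$ unused indices. So for every bounded $\mathscr G_{j-1}$-measurable $\bg$,
\begin{equation}\label{mart}
\E[\ip{\bg}{\bep_{\pi(j)}}\mid\mathscr G_{j-1}]=0,\qquad \E[\ip{\bg}{\bep_{\pi(j)}}^2\mid\mathscr G_{j-1}]\le2\sigma^2(\bg).
\end{equation}
By conditioning, the same holds if only $\sigma(\bg)$ is bounded. Define the nonrandom number
\[
\Gamma=V_1^{1/2}+\sigma\sum_{k=2}^ma_k(60N_*)^{k-1}.
\]
For a pair $(S',q)$ with $S'\subset[q-1]$ and $|S'|<b$, list the cell noises of the blocks in $S'\cup\{q\}$ in order as $\bxi_1,\bxi_2,\dots$, define $\bg_i$ by \eqref{gi}, and put
\[
Y(S',q)=\sum_{i\text{ in block }q}\ip{\bg_i}{\bxi_i}\,I\{\sigma(\bg_i)\le\Gamma\}.
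\]
Each $\bg_i$ is determined before cell $i$ begins. Thus $Y(S',q)$ is a sum of $\ell w$ martingale differences, and by \eqref{mart} its second moment, given the history before block $q$, is at most $2\ell\Gamma^2/w$. Call the pair \emph{large} if $|Y(S',q)|>50\tau\Gamma\sqrt{2\ell/w}$. This event is determined by the end of block $q$, and its conditional probability given the history before that block is at most $(50\tau)^{-2}$.

Fix $S$ of size $b$ and fix $b$ rounds $q\le\max S$. By successive conditioning, the pairs $(S_q,q)$ for these rounds are all large with probability at most $(50\tau)^{-2b}$. We take a union bound over $S$ and over the rounds. Except with probability
\[
\binom{7b}b^2(50\tau)^{-2b}\le\Big(\frac{7e}{50\tau}\Big)^{2b}\le\frac12(e\tau)^{-b},
\]
every $S$ has fewer than $b$ large pairs $(S_q,q)$ with $q\le\max S$.

\emph{Step 3: the game.} Suppose the events of Steps 1 and 2 both occur. Flag $(S',q)$ if it is large, if $q\in D_1$, or if block $q$ contains a replaced observation. The assumption of Lemma \ref{lm-game} holds.

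Let $S$ be clean. Its blocks are uncorrupted, and $N(S)\le N_*$ by \eqref{step1}. By \eqref{exp-bounds}, all the $\bg_i$ along $S$ satisfy $\sigma(\bg_i)\le\Gamma$, so the indicators in $Y(S_q,q)$ equal one for $q\in S$. Therefore \eqref{expansion} reads
\[
H(S)-f(\btheta)=\frac1M\sum_{q\in S}Y(S_q,q)+\Rem.
\]
None of these pairs is large, and $\ell w\ge n/(28b)$. Hence
\[
|H(S)-f(\btheta)|\le50\tau\Gamma\sqrt{\frac2{\ell w}}+|\Rem|\le375\tau\Gamma\sqrt{\frac bn}+\frac{\omega_m(N_*)(23N_*)^m}{m!}.
\]
By Lemma \ref{lm-game} the same bound holds for $|\fhat-f(\btheta)|$. Finally, $N_*\le224(12\tau)^2\rho$, and $375\tau(60N_*)^{k-1}\le(22500\tau N_*)^{k-1}$ for $k\ge2$. This gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-holder}]
We have $\rho\le C_s\sigma\sqrt{(r+b)/n}$. For $2\le k\le m$ we have $\rho^{k-1}\le\rho+\rho^{s-1}$, and also $\sigma\sqrt{b/n}\le\rho$. So the right-hand side of \eqref{main} is at most $\tau^{3s}B$ for all $\tau\ge1$. The first claim is the case $\tau=1$. If $b\ge6ps$, then
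\[
\E|\fhat-f(\btheta)|^p\le B^p\Big(1+\int_1^\infty y^{-b/(3ps)}dy\Big)\le2B^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-minimax}]
\emph{Upper bound.} Apply Theorem \ref{th-main} with $\tau=1$, $b=\lceil t\rceil+n_0$ and order $m'=m\wedge\lceil r\rceil$. Then $n\ge14(b+m')$, $\rho\le3\rho_0$ and $\sigma\sqrt{b/n}\le2\delta$. With $C$ from that theorem, put $u=(3C+1)\rho_0$. The ball of radius $C\rho$ around $\btheta$ lies in $\{\|\bx\|\le u\}$. On the latter set, for $1\le j\le m$, Taylor's formula gives
\begin{equation}\label{taylor0}
\frac{\|f^{(j)}(\bx)\|}{j!}\le\sum_{k=j}^m\binom kjA_ku^{k-j}+\binom mjA_*u^{s-j}.
\end{equation}
Since $\delta\le u$, it follows that $\delta\sum_{j=1}^{m'}a_ju^{j-1}\le2\Psi(2u)$. Up to a universal factor, this bounds every term of \eqref{main} except the one containing $\omega_{m'}$. If $m'=m$, that term is at most $A_*u^s$. If $m'<m$, the mean value theorem and \eqref{taylor0} with $j=m'+1$ bound it by
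\[
\sum_{k=m'+1}^mk2^kA_ku^k+m2^mA_*u^s.
\]
For these $k$ we have $\rho_0^2/\delta^2\le1+r\le k$, so $u\le(3C+1)\sqrt k\,\delta$. The last display is therefore at most $2(3C+1)\Psi(6u)$.

\emph{Two points.} Let $\beta=(t+n_0)/(8n)$ and $\delta'=\sigma\sqrt\beta=\delta/\sqrt8$. Take $\btheta_0$ and $\btheta_1=\btheta_0+\delta'\bfe_1$ in the ball of radius $\rho_0$. Let $P_0$ be the point mass at $\btheta_0$. Let $P_1$ put mass $1-\beta$ at $\btheta_0$ and mass $\beta$ at $\btheta_0+\sigma\beta^{-1/2}\bfe_1$. Both laws are admissible, and $P_1$ has mean $\btheta_1$.

Under $P_1$ the adversary can make all observations equal to $\btheta_0$ with probability $p_0=\P\{\mathrm{Bin}(n,\beta)\le n_0\}$. If $n_0\ge t$, then $p_0\ge3/4$ by Markov's inequality. Otherwise $p_0\ge(1-\beta)^n\ge e^{-t/2}$. In both cases $p_0/2>e^{-t}$. On the constant sample, any estimator is at distance at least $|f(\btheta_1)-f(\btheta_0)|/2$ from one of the two values with probability at least $1/2$. Hence
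\begin{equation}\label{twopoint}
\mathcal R(f)\ge|f(\btheta_1)-f(\btheta_0)|/2.
\end{equation}
Taking $f(\bx)=A_k\ip{\bfe_1}{\bx}^k\in\mathcal F$ and $\btheta_1=\rho_0\bfe_1$ gives the lower bound $A_k\delta'\rho_0^{k-1}/2$. Maximizing over $k$ gives the lower bound $c\delta\sum_kA_k(\rho_0/2)^{k-1}$. It remains to prove the lower bound $cA_*(c\rho_0)^s$.

\emph{Bumps.} Let $\phi(\bx)=(1-\|\bx\|^2)_+^{m+1}$. For $\|\bx\|<1$, a unit vector $\bv$ and complex $|z|\le1$, we have $|1-\|\bx\|^2-2z\ip{\bx}{\bv}-z^2|\le4$. Cauchy's estimate gives $|\phi^{(j)}(\bx)[\bv,\dots,\bv]|\le j!\,4^{m+1}$. The norm of a symmetric form on a Hilbert space equals its supremum on the diagonal \cite{Ban}, so $\|\phi^{(j)}(\bx)\|\le j!\,4^{m+1}$. The derivatives of order at most $m$ vanish on the unit sphere.

Let $F=\sum_i\pm\phi((\cdot-\btheta_i)/h)$ be a finite sum whose open supporting balls are disjoint and avoid the origin. Then $F^{(m)}$ is bounded by $m!\,4^{m+1}h^{-m}$ and has Lipschitz constant at most $(m+1)!\,4^{m+1}h^{-m-1}$. Its H\"older constant of order $s-m$ is thus at most $m!\,8^{m+1}h^{-s}$. Consequently
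\begin{equation}\label{bump}
\tfrac18A_*(h/8)^sF\in\mathcal F.
\end{equation}
A single bump centered at $\delta'\bfe_1$ with $h=\delta'$, together with \eqref{twopoint} for $\btheta_0=0$, gives the lower bound $cA_*(c\delta)^s$. This suffices if $r<32$.

\emph{Many points.} Let $d=\lfloor r\rfloor\ge32$. By the Gilbert--Varshamov bound there is a set $W\subset\{\pm1\}^d$ with $|W|\ge e^{d/8}$ and pairwise Hamming distances at least $d/4$. Put $\btheta_v=\sigma v/(4\sqrt n)$ for $v\in W$, and $h=(\sigma/8)\sqrt{d/n}$. These points have norm $2h\le\rho_0$ and mutual distances at least $2h$.

Let the noise be $N(0,\sigma^2I_d)$ on the first $d$ coordinates, and let $L_v$ be the likelihood ratio of the sample at $\btheta_v$ to the sample at $0$. Then $\E_0L_v^2=e^{d/16}$. Averaging over random signs shows that some fixed signs $\zeta_v$ satisfy
\[
\E_0\Big|\frac1{|W|}\sum_v\zeta_vL_v\Big|\le\big(e^{d/16}/|W|\big)^{1/2}\le e^{-1}.
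\]
For any statistic $\psi$ with values $\pm1$,
\begin{equation}\label{manypoint}
\frac1{|W|}\sum_v\P_v\{\psi\ne\zeta_v\}=\frac12-\frac12\E_0\Big[\frac{\psi}{|W|}\sum_v\zeta_vL_v\Big]\ge\frac{1-e^{-1}}2>0.3.
\end{equation}
Take $\psi$ to be the sign of an estimator. If $f(\btheta_v)=\zeta_vy$ for all $v$ and some $y>0$, the estimator has error at least $y$ with probability at least $0.3>e^{-t}$ at some $\btheta_v$. By \eqref{bump} we can take $y=\frac18A_*(h/8)^s$. Since $\rho_0\le C(\delta\vee h)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-direction}]
We use sparse distributions similar to those in \cite{CTBJ}. For $\zeta\in\{\pm1\}^r$, let an observation equal $\zeta_i\sqrt{nK}\,\bfe_i$ with probability $1/(nK)$ for each $i\le r$, and zero otherwise. Its second moment matrix is the identity, and $\btheta=\zeta/\sqrt{nK}$. Draw $\zeta$ uniformly, and let $I$ be the set of coordinates that appear in the sample. Since $\E|I|\le K$, we have $|I|\le2K$ with probability at least $1/2$. Given the data, the signs outside $I$ are independent and uniform.

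Suppose $|I|\le2K$. If $\sum_{i\in I}\zeta_i\widehat\theta_i>r/(2\sqrt{nK})$, then some $|\widehat\theta_i|$ exceeds $\frac14\sqrt{K/n}$, and so $|\widehat\theta_i-\theta_i|\ge\frac18\sqrt{K/n}$. Otherwise, with conditional probability at least $1/2$ we have $\sum_{i\notin I}\zeta_i\widehat\theta_i\le0$, and then $\ip{\zeta/\sqrt r}{\btheta-\widehat\btheta}\ge\frac12\sqrt{K/n}$.

Thus, with probability at least $1/4$, the error is at least $\frac18\sqrt{K/n}$ in one of the $r+1$ directions $\bfe_1,\dots,\bfe_r,\zeta/\sqrt r$. The claim follows by fixing a suitable $\zeta$ and a suitable direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-clt}]
Use Proposition \ref{prop-exp} with $M=m$ and groups of size $w=\lfloor n/m\rfloor$. Lemma \ref{lm-mean} gives $\E N\le8\rho$, so $\P\{N>A\rho\}\le8/A$. Let $\gamma=\sum_{k=2}^ma_k(60A\rho)^{k-1}$ and
\[
Z=\frac1m\sum_{i=1}^m\ip{\bg_i-f'(\btheta)}{\bxi_i}\,I\{\|\bg_i-f'(\btheta)\|\le\gamma\}.
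\]
The terms are martingale differences, so $\|Z\|_{L_2}\le\sigma\gamma/\sqrt{mw}\le\sqrt2\,\calE(60A\rho)$. On the event $\{N\le A\rho\}$,
\[
\fhat_0-f(\btheta)=\frac1m\sum_{i=1}^m\ip{f'(\btheta)}{\bxi_i}+Z+\Rem,\qquad|\Rem|\le\calE(23A\rho).
\]
By \eqref{cond} the last two terms are $o_{\P}(\sqrt{V_1/n})$ for every fixed $A$. The first is an average of $mw=(1+o(1))n$ i.i.d.\ variables, to which the Lindeberg theorem applies. Now let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
By Jensen's inequality, passing to a subsample of size $n'$ multiplies $\kappa$ by at most $n/n'$. Apply \eqref{step1} with $\tau=1$ to the first subsample. With probability at least $1-e^{-b}$ there is a set $G^*$ of $6b$ blocks such that $\|\bar\by_S-\btheta\|\le C\rho/\eta$ for all $S\subset G^*$ of size $b$. The diameter associated with $G$ is then at most $2C\rho/\eta$. Since $|G\cap G^*|\ge b$, we get $\|\widetilde\btheta-\btheta\|\le u:=3C\rho/\eta$.

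Taylor's formula gives
\[
\omega_1(u)\le\sum_{k=2}^mka_ku^{k-1}+\frac{\omega_m(u)u^{m-1}}{(m-1)!}.
\]
As $u\ge\sigma\sqrt{b/n}$, this implies $\sigma\sqrt{b/n}\,\omega_1(u)\le\calE(2u)$. By \eqref{cond}, $\sigma(\widetilde\bg-f'(\btheta))=o(V_1^{1/2})$ uniformly on the event above.

Condition on the first subsample. Subtracting $\ip{\widetilde\bg}{\cdot}$ from $f$ does not change $a_2,\dots,a_m$ or $\omega_m$, and it replaces $V_1$ by $o(V_1)$. By Theorem \ref{th-main} and \eqref{cond}, the game estimates $f(\btheta)-\ip{\widetilde\bg}{\btheta}$ with error $o(\sqrt{V_1t/n})$, except with probability $e^{-b}$.

Theorem 1 of \cite{LV} states that from $n'$ i.i.d.\ real observations with standard deviation $\varsigma$, their estimator has error at most $(1+o(1))\varsigma\sqrt{2t'/n'}$ with probability at least $1-e^{-t'}$. The $o(1)$ term does not depend on the distribution, and it vanishes as $t'\to\infty$ with $t'/n'\to0$. We apply this with $t'=t+\log2$, $n'=n-\lceil\eta n\rceil$ and $\varsigma=\sigma(\widetilde\bg)=(1+o(1))V_1^{1/2}$. The total failure probability is at most $2e^{-b}+e^{-t}/2\le e^{-t}$.
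\end{proof}

\begin{proof}[Proof of Theorem \ref{th-gevrey}]
Suppose $x=m^{\alpha-1}u/R\le1/e$. Since $k!\le m^{k-1}$ for $k\le m$, we have $a_ku^{k-1}\le x^{k-1}/R$ and $\omega_m(u)u^m/m!\le2x^m\le2/n$. Hence
\[
\calE(u)\le2x(\sigma/R)\sqrt{b/n}+2/n.
\]
This gives (ii), and together with Theorem \ref{th-main} it gives (i).

For (iii) let $\gamma=1/(\alpha-1)$. For $h'>0$ put $y(\bx)=(h'^2-\|\bx\|^2)/h'$, and let $\phi_{h'}(\bx)=\exp\{-y(\bx)^{-\gamma}\}$ on $\{\|\bx\|<h'\}$ and zero elsewhere. Choose $c_\alpha\in(0,1/6)$ so that $\mathrm{Re}\,(1+z)^{-\gamma}\ge1/2$ for all complex $|z|\le3c_\alpha$. If $\|\bx\|<h'$, $\bv$ is a unit vector and $|z|\le c_\alpha y(\bx)$, then the polynomial $z\mapsto y(\bx+z\bv)$ differs from $y=y(\bx)$ by at most $2|z|+|z|^2/h'\le3c_\alpha y$. Cauchy's estimate and \cite{Ban} give
\[
\|\phi_{h'}^{(k)}(\bx)\|\le k!\,(c_\alpha y)^{-k}\exp(-y^{-\gamma}/2)\le k!\,c_\alpha^{-k}\{k!\,(2/\gamma)^k\}^{1/\gamma}=(k!)^\alpha D_\alpha^k,
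\]
where $D_\alpha$ does not depend on $h'$. The middle expression tends to zero with $y$, so $\phi_{h'}$ is smooth across the boundary of its support.

Take $h$, $\btheta_v$ and $\zeta_v$ as in \eqref{manypoint}, put $h'=h/(D_\alpha R)$, and let
\[
f(\bx)=\sum_{v\in W}\zeta_v\,\phi_{h'}\big((\bx-\btheta_v)/(D_\alpha R)\big).
\]
The summands live on disjoint open balls of radius $h$, so $f$ satisfies \eqref{gevrey} everywhere. Moreover $f(\btheta_v)=\zeta_v\exp\{-(D_\alpha R/h)^\gamma\}$ and $h\ge c\sigma\sqrt{r/n}$. The claim follows from \eqref{manypoint}.
\end{proof}

\end{document}
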